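\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{letterthm}{Theorem}
\renewcommand{\theletterthm}{\Alph{letterthm}}
\newtheorem*{application}{Application}
\newtheorem*{corollary}{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{claim}[thm]{Claim}

\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\rL}{\mathrm{L}}
\newcommand{\rT}{\mathrm{T}}
\newcommand{\rE}{\mathrm{E}}
\newcommand{\ri}{\mathrm{i}}
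\newcommand{\core}{\mathrm{c}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\Har}{\operatorname{Har}}
\newcommand{\ovt}{\mathbin{\overline{\otimes}}}
\newcommand{\dpr}{^{\prime\prime}}

\begin{document}

\title[Locally compact extensions of free Araki--Woods factors]{Extensions of free Araki--Woods factors by locally compact groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the center and the flow of weights of the crossed product of a free Araki--Woods factor by an arbitrary Bogoljubov action of a locally compact group. We also give an exact criterion for fullness and a formula for Connes' $\tau$ invariant. Countable groups only produce type III factors whose flow of weights has pure point spectrum, whereas we show that locally compact groups produce every ergodic flow. The construction also shows that every injective type III factor with separable predual is the von Neumann algebra of a locally compact group.
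\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

Throughout, $U : \R \curvearrowright H_\R$ is a strongly continuous orthogonal representation on a separable real Hilbert space with $\dim H_\R \geq 2$, and $N = \Gamma(H_\R, U)\dpr$ is Shlyakhtenko's free Araki--Woods factor \cite{Sh97}. Let $G$ be a locally compact second countable (lcsc) group and $\pi : G \curvearrowright H_\R$ a strongly continuous orthogonal representation commuting with $U$. Then $G$ acts on $N$ by Bogoljubov automorphisms, and we study the {\em extension}
$$M = \Gamma(U, \pi)\dpr = N \rtimes G.$$

For countable $G$, Houdayer--Trom \cite[Theorem A]{HT18} determined when $M$ is a factor, computed Connes' invariant $\rT(M)$ and proved that it determines the type. In \cite[Theorem B]{HT18} they gave sufficient conditions for fullness and for the equality $\tau(M) = \tau(U)$. Their proofs use Fourier expansions, which are not available when $G$ is nondiscrete. For lcsc groups, Marrakchi--Vaes \cite[Corollary B]{MV22} proved that $N' \cap M = \C 1$ when $\pi$ is faithful, and that $M$ is full when in addition $\pi(G)$ is closed.

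We treat all these questions with no assumption on $G$ or $\pi$, and we determine which flows of weights occur. We do not discuss the bicentralizer, for which see \cite{HM26}.

\subsection*{Factoriality and the flow of weights}

Let $\delta$ be the modular function of $G$ and let $u_g \in \rL(G) \subset M$ be the canonical unitaries. We form the continuous core $\core(M)$ using the dual weight of the free quasi-free state, and write $\lambda(t)$ for the unitaries implementing the modular group. The $u_g$ and the $\lambda(t)$ generate a copy of $\core(\rL(G))$.

\begin{letterthm}\label{thmA}
Let $G$ be any lcsc group and put $M = \Gamma(U, \pi)\dpr$.
\begin{itemize}
\item[(i)] We have $N' \cap M = \rL(\ker \pi)$. Hence $M$ is a factor if and only if $\rL(\ker \pi) \cap \cZ(\rL(G)) = \C 1$.

\item[(ii)] The flow of weights of $M$ is the restriction of that of $\rL(G)$ to
$$\cZ(\core(M)) = \cZ(\core(\rL(G))) \cap \{ u_g \lambda(t) \mid \pi_g U_t = 1 \}\dpr.$$

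\item[(iii)] Assume that $M$ is a factor. Then $t \in \rT(M)$ if and only if there are $g \in G$ with $\pi_g = U_t$ and a unitary $w \in u_g \rL(\ker \pi)$ such that $w u_h w^* = \delta(h)^{\ri t} u_h$ for all $h \in G$. For faithful $\pi$, this reads
$$\rT(M) = \{ t \in \R \mid U_t \in \pi(G) \text{ and } \delta^{\ri t} = 1 \}.$$

\item[(iv)] Assume that $M$ is a factor, and that $\pi$ is faithful or $U(\R) \not\subset \pi(G)$. Then either $\rT(M) = \R$ and $M$ is semifinite, or $\rT(M)$ is countable and the flow of weights is the translation flow on the compact dual of the discrete group $\rT(M)$. In particular, $\rT(M)$ determines the flow of weights.
\end{itemize}
\end{letterthm}

For faithful $\pi$, item (i) is the result of \cite{MV22} quoted above. When $G$ is countable and $U \neq 1$, we always have $U(\R) \not\subset \pi(G)$. So item (iv) upgrades the type classification of \cite{HT18} to a computation of the flow of weights.

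\subsection*{The range of the flow of weights}

Without the hypothesis of item (iv), there is no restriction at all on the flow. By an {\em ergodic flow} we mean an ergodic nonsingular action of $\R$ on a standard probability space.

\begin{letterthm}\label{thmB}
Let $\R \curvearrowright X$ be any ergodic flow.
\begin{itemize}
\item[(i)] There is a semidirect product $G_0$ of $\Q_7^2 \times \R^2$ by a countable group such that $\rL(G_0)$ is an injective factor with flow of weights $\R \curvearrowright X$.
\item[(ii)] For every $U$, there are an lcsc group $G$ and a representation $\pi$ such that $\Gamma(U, \pi)\dpr$ is a factor with flow of weights $\R \curvearrowright X$.
\end{itemize}
\end{letterthm}

A nontrivial weakly mixing flow thus gives an extension of type ${\rm III}_0$ with $\rT(M) = \{0\}$, so $\rT(M)$ no longer determines the type. Since injective type III factors are classified by their flow of weights \cite{Co76, Kr76, Ha87}, we also obtain the following.

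\begin{corollary}
Every injective type ${\rm III}$ factor with separable predual is isomorphic to $\rL(G)$ for some lcsc group $G$.
\end{corollary}

Families of type III group factors were constructed by Blackadar \cite{Bl77}, using restricted products, and by Sutherland \cite{Su78}, using semidirect products. We are not aware of an earlier realization of all flows. Our proof starts from the description of a flow as the boundary of a matrix-valued random walk, which goes back to \cite{CW89, AEG94}. The main step is to reproduce this boundary with the simple random walk on a Schreier graph of $\F_4$. The boundary of $\F_4$ is the projective line over $\Q_7$, and this turns the flow into a linear action.

\subsection*{Fullness and Connes' $\tau$ invariant}

Let $\lambda_g$ denote the left regular representation, and let $\sigma^G_t(\lambda_g) = \delta(g)^{\ri t} \lambda_g$ be the modular group of the Plancherel weight. Let $\Delta_\pi$ be the normal homomorphism on $\rL(G)$ given by $\Delta_\pi(\lambda_g) = \pi_g \otimes \lambda_g$. Given real numbers $t_n$, we call a sequence of unitaries $w_n \in \rL(G)$ {\em $(t_n)$-admissible} if
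$$\Ad(w_n^*) \circ \sigma^G_{t_n} \to \id \text{ in } \Aut(\rL(G)) \quad \text{and} \quad \Delta_\pi(w_n) - U_{t_n} \otimes w_n \to 0 \text{ strongly}.$$
We say {\em $0$-admissible} when all $t_n$ vanish. A sequence of unitaries $(w_n)$ is {\em trivial} if $w_n - z_n 1 \to 0$ strongly for some $z_n \in \T$.

\begin{letterthm}\label{thmC}
Let $G$ be any lcsc group and put $M = \Gamma(U, \pi)\dpr$.
\begin{itemize}
\item[(i)] $M$ is a full factor if and only if every $0$-admissible sequence is trivial.
\item[(ii)] In that case, $t_n \to 0$ for $\tau(M)$ if and only if a $(t_n)$-admissible sequence exists.
\item[(iii)] Assume that $\pi$ is faithful with closed image. Then $t_n \to 0$ for $\tau(M)$ if and only if $\delta^{\ri t_n} \to 1$ pointwise and $\pi_{g_n}^{-1} U_{t_n} \to 1$ strongly for some $g_n \in G$.
\end{itemize}
\end{letterthm}

The criteria in Theorems \ref{thmA} and \ref{thmC} are reductions to $\rL(G)$. This is unavoidable, because $M = N \ovt \rL(G)$ when $\pi$ is trivial. For countable groups, a general sufficient condition for fullness is given in \cite[Theorem B]{Ma18}.

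If $G$ is countable and amenable and $\pi$ is faithful, then $M$ is full exactly when $\pi(G)$ is closed \cite{HT18, Ma18}. A group due to Fell (see \cite{Ba72}) shows that this fails for locally compact groups.

\begin{application}
Let $\mathcal P$ be an infinite set of primes with $\sum_{p \in \mathcal P} 1/p < \infty$, and consider the metabelian group
$$G = \Big(\bigoplus_{p \in \mathcal P} \Z/p\Z\Big) \rtimes \prod_{p \in \mathcal P} (\Z/p\Z)^\times.$$
Then $\Gamma(U, \pi)\dpr$ is a full factor for every faithful $\pi$. Moreover, $G$ has a faithful orthogonal representation whose image is relatively compact and not closed.
\end{application}

\section{Preliminaries}

\subsection{Free Araki--Woods factors}

Let $H$ be the complexification of $H_\R$, with conjugation $I$. Write $U_t = A^{\ri t}$ and put $T = IA^{1/2}$, so that $T^* = IA^{-1/2}$. Let $\cF$ be the full Fock space of $H$, with vacuum $\Omega$ and left and right creation operators $\ell(\xi)$ and $r(\xi)$. For $\zeta \in \cF$, put $\zeta^\circ = \zeta - \langle \zeta, \Omega \rangle \Omega$. The factor $N$ is generated by the operators
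$$W(\xi) = \ell(\xi) + \ell(T\xi)^*, \qquad \xi \in \dom T.$$
The vector $\Omega$ is cyclic and separating, and it defines the free quasi-free state $\varphi$.

Let $\cO$ be the group of orthogonal transformations of $H_\R$ that commute with $U$, with the strong topology. For $v \in \cO$, the automorphism $\sigma_v = \Ad \cF(v)$ preserves $N$ and $N'$, and $\sigma_v(W(\xi)) = W(v\xi)$. Our choice of exponent in $T$ gives $\sigma_t^\varphi = \sigma_{U_t}$.

Let $N_0$ be the algebra of those $a \in N$ for which there is a (necessarily unique) $a' \in N'$ with $a'\Omega = a\Omega$. We have $(ab)' = b'a'$. The centralizer $N_\varphi$ lies in $N_0$, with $a' = J_N a^* J_N$. So does $W(\xi)$ for $\xi \in \dom T \cap \dom T^*$, with
$$W(\xi)' = r(\xi) + r(T^*\xi)^*.$$

\subsection{Crossed products}

For a unitary representation $\rho$ of $G$, let $\Pi_\rho$ be the decomposable unitary $g \mapsto \rho_g$. For $x \in \rL(G)$, put $\Delta_\rho(x) = \Pi_\rho (1 \otimes x) \Pi_\rho^*$, so that $\Delta_\rho(\lambda_g) = \rho_g \otimes \lambda_g$.

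The algebra $M$ acts on $\mathcal H = \cF \otimes \rL^2(G) = \rL^2(G, \cF)$, where it is generated by $N = N \otimes 1$ and $u_g = \cF(\pi_g) \otimes \lambda_g$. We embed $\rL(G)$ in $M$ through $\Delta_{\cF(\pi)}$. For $b \in N'$ and a continuous map $v : G \to \cO$, let $b_v$ be the decomposable operator $g \mapsto \sigma_{v(g)}(b)$.

By \cite{Ha78}, this representation is standard. We have $JNJ = \{ b_\pi \mid b \in N' \}$ and $JxJ = 1 \otimes J_G x J_G$ for $x \in \rL(G)$. The modular group $\sigma^M_t$ of the dual weight has canonical implementation $\cF(U_t) \otimes \delta^{\ri t}$. It restricts to $\sigma^\varphi_t$ on $N$ and to $\sigma_t^G$ on $\rL(G)$.

Let $p_\Omega$ be the projection onto $\Omega \otimes \rL^2(G)$. Its range is cyclic for $M'$. The formula $\rE(x) p_\Omega = p_\Omega x p_\Omega$ defines a faithful normal conditional expectation $\rE : M \to \rL(G)$.

\begin{lem}\label{lem-support}
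Let $w \in \rL(G)$ be nonzero and $v \in \cO$. If $\Delta_\pi(w) = v \otimes w$, then there is $g \in G$ such that $\pi_g = v$ and $w \in \lambda_g \rL(\ker \pi)$.
\end{lem}

\begin{proof}
For all $\xi, \eta \in H$, the Fourier multiplier $g \mapsto \langle (\pi_g - v)\xi, \eta \rangle$ annihilates $w$. It therefore vanishes on the support of $w$, which is nonempty \cite[Chapitre 4]{Ey64}. Take $g$ in this support. Then $\pi_g = v$, and $\lambda_g^* w$ is supported in $\ker \pi$. By \cite{TT72}, an element supported in a closed subgroup belongs to the von Neumann algebra of that subgroup.
\end{proof}

\section{Spectral gap and asymptotic intertwiners}

Theorems \ref{thmA} and \ref{thmC} rest on the following inequality, which is uniform over $\cO$. In its proof, Case 2 is a twisted form of a computation of Dabrowski \cite{Da10}, and Case 3 is in the spirit of Popa's asymptotic orthogonality \cite{Po83}.

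\begin{prop}\label{prop-gap}
There is a finite set $\cS \subset N_0$ such that
$$\forall v \in \cO, \ \forall \zeta \in \cF, \quad \|\zeta^\circ\|^2 \leq \sum_{a \in \cS} \| (a - \sigma_v(a'))\zeta \|^2.$$
\end{prop}

\begin{proof}
Since $\cS$ can be rescaled, it suffices to prove the inequality up to a constant. Take orthonormal vectors $\xi_1, \dots, \xi_m \in \dom T \cap \dom T^*$, and put $\ell_i = \ell(\xi_i)$ and $r_i = r(v\xi_i)$. The column $(W(\xi_i) - W(v\xi_i)')_i$ equals $C + B$, where
$$C = (\ell_i - r_i)_i, \qquad B = (\ell(T\xi_i)^* - r(T^* v \xi_i)^*)_i.$$
We have $B\Omega = 0$ and $C\Omega \perp C\zeta^\circ$, so
\begin{equation}\label{eq-CB}
\|(C + B)\zeta\| \geq \|C\zeta^\circ\| - \|B\zeta^\circ\|.
\end{equation}
For $\zeta \perp \Omega$ we have $r_i^* \ell_i \zeta = \ell_i r_i^* \zeta$, and hence
\begin{equation}\label{eq-C}
\|C\zeta\|^2 = 2m\|\zeta\|^2 - 2 \Re \sum_i \langle r_i^* \zeta, \ell_i^* \zeta \rangle.
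\end{equation}
The last sum has modulus at most $\|\zeta\|^2$. At least one of the following three cases occurs.

{\bf Case 1: $\mathbf 1_{[k^{-2}, k^2]}(A)$ has infinite rank for some $k \geq 1$.} Choose the $\xi_i$ in its range, with $\sqrt{2m - 2} \geq 2k + 1$. Then $\|B\| \leq 2k$, and we conclude from \eqref{eq-CB} and \eqref{eq-C}.

{\bf Case 2: $A = 1$.} Take $m = 2$ and $\xi_i \in H_\R$, so that $B = (\ell_i^* - r_i^*)_i$. For $\zeta \perp \Omega$, the cross terms in $\|B\zeta\|^2$ are those of \eqref{eq-C}. Thus $\|C\zeta\|^2 - \|B\zeta\|^2 \geq 2\|\zeta\|^2$. Since $\|C\zeta\| + \|B\zeta\| \leq 5\|\zeta\|$, we get $\|C\zeta\| - \|B\zeta\| \geq \frac25 \|\zeta\|$, and \eqref{eq-CB} applies.

{\bf Case 3: $A$ has an eigenvalue $\mu^2$, with $0 < \mu < 1$, of finite multiplicity $m$.} Let $(\xi_i)$ be an orthonormal basis of the eigenspace $H_0$ and put $\eta_i = I\xi_i$. Set
$$\alpha = \sum_i \eta_i \otimes \xi_i, \qquad \beta = \sum_i \xi_i \otimes \eta_i.$$
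Let $P$ and $Q$ be the projections onto the tensors whose first letter lies in $H_0$ and in $IH_0$ respectively. Define $P_r$ and $Q_r$ likewise with the last letter. Note that $PQ = 0$. The elements $x = \sum_i W(\xi_i)^* W(\xi_i)$ and $y = \sum_i W(\xi_i) W(\xi_i)^*$ are fixed by every $\sigma_v$, so they lie in $N_\varphi$. Expanding gives
\begin{align*}
x &= m + \mu(\ell(\alpha) + \ell(\alpha)^*) + \mu^2 Q, & x' &= m + \mu(r(\alpha) + r(\alpha)^*) + \mu^2 P_r, \\
y &= m\mu^2 + \mu(\ell(\beta) + \ell(\beta)^*) + P, & y' &= m\mu^2 + \mu(r(\beta) + r(\beta)^*) + Q_r.
\end{align*}

The isometry $s = m^{-1/2}\ell(\alpha)$ has range in $Q\cF$. On $\bigoplus_{k \geq 0} s^k \ker Q = \ell^2(\N) \otimes \ker Q$, the operator $x$ acts as
$$\big( m + \mu^2 + \mu\sqrt m \, (S + S^* - \gamma p_0) \big) \otimes 1, \qquad \gamma = \mu/\sqrt m < 1,$$
where $S$ is the shift and $p_0 = 1 - SS^*$. This Jacobi matrix has no eigenvector. Indeed, an eigenvector would be proportional to $(z^k)_k$ with $0 < |z| < 1$, and the equation at $k = 0$ would force $z = -1/\gamma$. Since $\Omega \in \ker Q$, it follows that $\{x\}\dpr$ is diffuse and that $(1 - Q)a(1 - Q) = \varphi(a)(1 - Q)$ for all $a \in \{x\}\dpr$. Fix a Haar unitary $u \in \{x\}\dpr$.

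Let $q$ be the projection onto $\ker Q \ominus \C\Omega$. The formula for $x'$ shows that $q\cF$ is $x'$-invariant, so $q$ commutes with $u'$. The unitary $V = u(u')^*$ fixes $\Omega$, and the spaces $V^k q\cF = u^k q\cF$ are pairwise orthogonal. Given $n \geq 1$, some $k \in \{1, \dots, n\}$ therefore satisfies $\|qV^{-k}\zeta\| \leq n^{-1/2}\|\zeta^\circ\|$. Hence
\begin{equation}\label{eq-q}
\|q\zeta\| \leq n^{-1/2}\|\zeta^\circ\| + n\|(u - u')\zeta\|.
\end{equation}

Next, $(y - y')\Omega = 0$. Since $y'Q\cF \subset Q\cF + \C\Omega$, we also have $P(y - y')Q = \mu\ell(\beta)Q$. Therefore
$$\mu\sqrt m \, \|Q\zeta\| \leq \|(y - y')\zeta\| + 2\|y\| \, \|q\zeta\|.$$
As $\zeta^\circ = Q\zeta + q\zeta$, there is a constant $c$ with $\|\zeta^\circ\| \leq c(\|(y - y')\zeta\| + \|q\zeta\|)$. Insert \eqref{eq-q} with $n \geq 4c^2$. Since $u'$ and $y'$ are fixed by every $\sigma_v$, a multiple of $\{u, y\}$ has the required property.
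\end{proof}

In the next proof, the idea that asymptotic intertwiners cannot move supports comes from the proof of \cite[Theorem A]{MV22}. Proposition \ref{prop-gap} allows us to use it when $\pi$ is not faithful or its image is not closed.

\begin{thm}\label{thm-key}
Let $(x_n)$ be a bounded sequence in $M$ and let $t_n \in \R$. Assume that $\sigma^\varphi_{t_n}(a)x_n - x_n a \to 0$ strongly for every $a \in N$. Then $x_n - \rE(x_n) \to 0$ strongly.
\end{thm}

\begin{proof}
We may assume that $\|x_n\| \leq 1$. Put $X_n = (\cF(U_{-t_n}) \otimes 1)x_n$ and $v_n(g) = U_{-t_n}\pi_g$. For $a \in N$ and $b \in N'$, we have
\begin{equation}\label{eq-int}
X_n a - aX_n \to 0 \text{ strongly}, \qquad X_n b_\pi = b_{v_n} X_n.
\end{equation}
Now $(x_n - \rE(x_n))p_\Omega = (1 - p_\Omega)x_n p_\Omega$, and $p_\Omega \mathcal H$ is cyclic for $M'$. So it suffices to show that $(1 - p_\Omega)X_n p_\Omega \to 0$ strongly.

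Take $\cS$ as in Proposition \ref{prop-gap}. For $v \in \cO$, put
$$D(v) = \sum_{a \in \cS} |a - \sigma_v(a')|^2, \qquad \Psi(v) = (\cF(v)^{-1}a\Omega)_{a \in \cS} \in \cF^{\oplus \cS}.$$
For $u, v \in \cO$, we have
\begin{equation}\label{eq-vac}
\langle D(vu^{-1})\Omega, \Omega \rangle = \|\Psi(v) - \Psi(u)\|^2.
\end{equation}
Let $R = \sup_v \|D(v)\|^{1/2}$ and $\kappa = 1 + 2R$. For any $D = D(v)$ and any unit vector $\zeta$, Proposition \ref{prop-gap} gives
$$\|D^{1/2}\Omega\| \leq \|D^{1/2}\zeta\| + 2R\|\zeta^\circ\| \leq \kappa\|D^{1/2}\zeta\|.$$
Consequently,
\begin{equation}\label{eq-low}
D(vu^{-1}) \geq \kappa^{-2}\|\Psi(v) - \Psi(u)\|^2 \, 1.
\end{equation}
Let $D_u$ and $D_{u,n}$ be the decomposable operators $g \mapsto D(\pi_g u^{-1})$ and $g \mapsto D(v_n(g)u^{-1})$. By \eqref{eq-int} and polynomial approximation, every continuous function $F$ satisfies
\begin{equation}\label{eq-FD}
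X_n F(D_u) - F(D_{u,n})X_n \to 0 \text{ strongly}.
\end{equation}

\begin{claim}\label{claim-support}
Let $Z \subset \Psi(\pi(G))$ be compact and let $\rho > 0$. Let $Q_n$ be multiplication by the indicator of $\{ g \mid \operatorname{dist}(\Psi(v_n(g)), Z) \geq \rho \}$. Then $Q_n X_n \zeta \to 0$ for every $\zeta \in \mathcal H$ supported in $(\Psi \circ \pi)^{-1}(Z)$.
\end{claim}

Let $\mathcal A$ be the $*$-algebra generated by $N$ and $JNJ$. By \eqref{eq-int}, the closed subspace $\mathcal K = \{ \zeta \mid Q_n X_n \zeta \to 0 \}$ is $\mathcal A$-invariant. Choose $u_j \in \cO$ such that the points $\Psi(u_j)$ form a dense subset of $Z$, and put $F(s) = \max(\rho^2/\kappa^2 - s, 0)$. By \eqref{eq-low}, $Q_n F(D_{u_j,n}) = 0$. So \eqref{eq-FD} shows that $\mathcal K$ contains the closed span $\mathcal K_0$ of the spaces $\mathcal A F(D_{u_j})\mathcal H$.

The projection onto $\mathcal K_0$ commutes with $\rL^\infty(G)$ and with $\mathcal A$. It is therefore decomposable, and almost every fiber commutes with $N$ and $N'$, so equals $0$ or $1$. If $\Psi(\pi_g) \in Z$, then \eqref{eq-vac} gives $F(D(\pi_g u_j^{-1})) \neq 0$ for some $j$. Hence the fiber is $1$ for almost every such $g$, which proves the claim.

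Fix $\varepsilon > 0$. Consider a finite sum $\eta = \sum_j \eta_j$, where $\eta_j \in p_\Omega \mathcal H$ is supported in $(\Psi \circ \pi)^{-1}(Z_j)$ and the $Z_j \subset \Psi(\pi(G))$ are disjoint nonempty compact sets of diameter at most $\varepsilon$. By inner regularity of finite Borel measures, such sums are dense in $p_\Omega \mathcal H$. Choose $u_j$ with $\Psi(u_j) \in Z_j$. Proposition \ref{prop-gap}, \eqref{eq-FD} and \eqref{eq-vac} give
$$\limsup_n \|(1 - p_\Omega)X_n\eta_j\| \leq \limsup_n \|D_{u_j,n}^{1/2}X_n\eta_j\| \leq \|D_{u_j}^{1/2}\eta_j\| \leq \varepsilon\|\eta_j\|.$$
Apply Claim \ref{claim-support} with $2\rho$ smaller than the distances between the $Z_j$. It shows that the vectors $(1 - p_\Omega)X_n\eta_j$ are asymptotically pairwise orthogonal. Thus $\limsup_n \|(1 - p_\Omega)X_n\eta\| \leq \varepsilon\|\eta\|$. By density this holds for all $\eta \in p_\Omega \mathcal H$, and $\varepsilon$ is arbitrary.
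\end{proof}

\section{Factoriality and the flow of weights}

\begin{proof}[Proof of Theorem \ref{thmA}]
We first show that, for $t \in \R$ and nonzero $w \in M$,
\begin{equation}\label{eq-exact}
\big( \forall a \in N, \ \sigma_t^\varphi(a)w = wa \big) \iff \big( \exists g \in G, \ \pi_g = U_t \text{ and } w \in u_g\rL(\ker\pi) \big).
\end{equation}
The implication from right to left is clear. Conversely, Theorem \ref{thm-key} for constant sequences gives $w \in \rL(G)$. Evaluating $wW(\xi) = W(U_t\xi)w$ on $\Omega \otimes \rL^2(G)$ yields $\Delta_\pi(w) = U_t \otimes w$, and Lemma \ref{lem-support} applies.

(i) This is \eqref{eq-exact} for $t = 0$.

(ii) Let $\widetilde G = (\T \times G) \rtimes \R$, where $t \cdot (z, g) = (\delta(g)^{\ri t}z, g)$, and put $\widetilde\pi_{(z,g,t)} = \pi_g U_t$. The subgroup $\T$ is central. Let $p \in \rL(\T)$ be the projection associated with the identity character. Then $p(N \rtimes \widetilde G) \cong \core(M)$, with $pu_{(z,g,t)}$ corresponding to $zu_g\lambda(t)$. Item (i) applied to $\widetilde G$ gives
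$$N' \cap \core(M) = p\rL(\ker\widetilde\pi) = \{ u_g\lambda(t) \mid \pi_g U_t = 1 \}\dpr =: \mathcal N.$$
The formula follows, because $\mathcal N \subset \core(\rL(G))$ and $\core(M)$ is generated by $N$ and $\core(\rL(G))$. The dual action $\theta$ on $\core(M)$ restricts to the dual action on $\core(\rL(G))$.

(iii) A unitary $w$ implements $\sigma_t^M$ exactly when it satisfies \eqref{eq-exact} and $wu_hw^* = \delta(h)^{\ri t}u_h$ for all $h$. If $\pi$ is faithful and $\pi_g = U_t$, then $g$ is central and $w \in \T u_g$. The second condition then says that $\delta^{\ri t} = 1$.

(iv) We use the fact that $\rT(M)$ is the group of eigenvalues of the flow of weights \cite{CT77}. Put $\Sigma = \{ t \in \R \mid U_t \in \pi(G) \}$. The lcsc group $K = \ker\widetilde\pi/(\T \times \ker\pi)$ maps continuously and injectively into $\R$, with image $\Sigma$.

Firstly, assume that $\Sigma \neq \R$. The abelian group $K$ has an open subgroup $\R^k \times K_0$ with $K_0$ compact. Injectivity forces $K_0$ to be trivial, and $\Sigma \neq \R$ forces $k = 0$. So $K$ is discrete and countable. The compact group $\widehat K$ acts continuously on $\mathcal N$, by multiplying the group unitaries by characters. The action $\theta|_{\mathcal N}$ factors through a homomorphism $\R \to \widehat K$ with dense range. Hence $\widehat K$ preserves $\cZ(\core(M))$ and acts ergodically on it. An ergodic action of a compact group on a standard measure space is transitive. So the flow of weights is the translation flow on the dual of a subgroup of $\Sigma$. This subgroup is its group of eigenvalues, namely $\rT(M)$.

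Secondly, assume that $\Sigma = \R$ and that $\pi$ is faithful. By the open mapping theorem, there is a continuous homomorphism $t \mapsto g_t \in G$ with $\pi_{g_t}U_t = 1$. Each $g_t$ is central, so $\delta(g_t) = 1$. Then $\mathcal N$ is generated by the one-parameter group $y_t = u_{g_t}\lambda(t)$, which satisfies $\theta_s(y_t) = e^{-\ri st}y_t$. Thus $(\mathcal N, \theta)$ is $\rL^\infty(\R)$ with the translation action. Its factor $\cZ(\core(M))$ is the translation flow on $\R$, on a circle or on a point, and the conclusion holds in each case.
\end{proof}

\section{Realization of ergodic flows}

Fix an ergodic flow $\R \curvearrowright (X, m)$. Theorem \ref{thmB} will follow from the next result.

\begin{thm}\label{thm-boundary}
There are a countable subgroup $\Lambda < \mathrm{GL}_2(\Q_7)$, mapping injectively onto a discrete subgroup of $\mathrm{PGL}_2(\Q_7)$, and a homomorphism $c : \Lambda \to \R$ with the following property. For the action $\gamma(\omega, t) = (\gamma\omega, t + c(\gamma))$, there is an $\R$-equivariant $*$-isomorphism
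$$\rL^\infty(X) \cong \rL^\infty(\bP^1(\Q_7) \times \R)^\Lambda,$$
where $\R$ acts on the right-hand side by translation.
\end{thm}

We pass through two spaces of bounded harmonic functions, on which $\R$ acts by translation. By an {\em equivalence} we mean a unital, isometric, $\R$-equivariant linear bijection. By the Banach--Stone theorem, an equivalence between abelian von Neumann algebras is a $*$-isomorphism.

\subsection{Matrix-valued random walks}

A {\em diagram} consists of finite nonempty sets $S_n$ of vertices and $E_n$ of edges, for $n \geq 1$. Each edge $e \in E_n$ goes from $e^- \in S_n$ to $e^+ \in S_{n+1}$. It carries a label $c(e) \in \R$ and a weight $p(e) \geq 0$, with $\sum_{e^- = s} p(e) = 1$ for every $s$. Define $P_n : \rL^\infty(S_{n+1} \times \R) \to \rL^\infty(S_n \times \R)$ by
$$(P_n f)(s, t) = \sum_{e^- = s} p(e) f(e^+, t + c(e)),$$
and write $\phi \mapsto \phi P_n$ for its preadjoint. Let $\Har(P)$ be the space of bounded sequences $(f_n)$ with $f_n = P_n f_{n+1}$, normed by $\sup_n \|f_n\| = \lim_n \|f_n\|$.

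The next lemma is a version of results in \cite{CW89, AEG94}. We prove it in the form that we need.

\begin{lem}\label{lem-diagram}
There is a diagram with $|E_n| \leq n$ for all $n$ such that $\rL^\infty(X)$ is equivalent to $\Har(P)$.
\end{lem}

\begin{proof}
View $\rL^1(X)$ as a space of measures, and let $t \cdot \nu$ be the image of $\nu$ under the flow. This depends continuously on $t$ in norm. Fix a sequence $(\omega_n)$ each of whose tails is dense in the set of probability measures in $\rL^1(X)$.

We construct the diagram inductively, starting with $|S_1| = 1$, together with probability measures $\nu_s \in \rL^1(X)$ for $s \in S_n$. Once $S_n$ is defined, choose a dense sequence $(\phi_{n,i})_i$ of compactly supported functions in $\rL^1(S_n \times \R)$, and put
$$j_n\phi = \sum_{s \in S_n} \int \phi(s, t) \, t \cdot \nu_s \, dt, \qquad \Phi_n = \{ \phi_{k,i}P_k \cdots P_{n-1} \mid k, i \leq n \}.$$
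We require the following.
\begin{itemize}
\item[(a)] $\| \nu_s - \sum_{e^- = s} p(e) \, c(e) \cdot \nu_{e^+} \| \leq 2^{-n}$ for all $s \in S_n$.
\item[(b)] $\|\phi P_n\| < \|j_n\phi\| + 2^{-n}$ for all $\phi \in \Phi_n$.
\item[(c)] $\nu_s = \omega_n$ for some $s \in S_n$.
\end{itemize}

Suppose that $S_n$ is given. The elements of $\Phi_n$ are supported in some $S_n \times [-R, R]$. Choose $b$ such that $R\|\phi\|/b < 2^{-n}$ for all $\phi \in \Phi_n$. The set $\{ u \cdot \nu_s \mid s \in S_n, |u| \leq b \}$ is compact. So there is a finite partition $(X_i)$ of $X$ into sets of positive measure such that, with $\nu_i = m(\,\cdot \mid X_i)$,
$$\Big\| u \cdot \nu_s - \sum_i (u \cdot \nu_s)(X_i) \, \nu_i \Big\| \leq 2^{-n} \qquad (s \in S_n, \ |u| \leq b).$$
Let $S_{n+1}$ consist of the indices $i$ and of one more vertex carrying $\omega_{n+1}$. For $|u| \leq b$, the operator
$$(P^u f)(s, t) = \sum_i (u \cdot \nu_s)(X_i) f(i, t - u)$$
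satisfies (a). The average $\overline P = \frac{1}{2b}\int_{-b}^b P^u \, du$ satisfies
$$(\phi\overline P)(i, y) = \frac{1}{2b} \sum_s \int \mathbf 1_{\{|t - y| \leq b\}} \, \phi(s, t) \, ((t - y) \cdot \nu_s)(X_i) \, dt.$$
For $\phi \in \Phi_n$, replacing the indicator by $\mathbf 1_{\{|y| \leq b\}}$ changes this function by at most $R\|\phi\|/b$ in $\rL^1$-norm. The resulting function is $\frac{1}{2b}\mathbf 1_{\{|y| \leq b\}} \, ((-y) \cdot j_n\phi)(X_i)$, whose norm is at most $\|j_n\phi\|$. Thus $\overline P$ satisfies (b). Since $u \mapsto \phi P^u$ is norm continuous, a sufficiently fine Riemann sum $P_n$ for $\overline P$ satisfies (a) and (b). It is given by finitely many edges, and the induction is complete.

By (a), the limit $\widetilde\jmath_k\phi = \lim_n j_n(\phi P_k \cdots P_{n-1})$ exists. It satisfies $\|\widetilde\jmath_k - j_k\| \leq 2^{1-k}$ and $\widetilde\jmath_k\phi = \widetilde\jmath_{k+1}(\phi P_k)$. So $F \mapsto (\widetilde\jmath_k^{\,*}F)_k$ is a unital equivariant contraction $\rL^\infty(X) \to \Har(P)$. It is isometric by (c), because $(j_k^*F)(s, t) = \langle t \cdot \nu_s, F \rangle$ is continuous in $t$.

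Finally, let $f \in \Har(P)$. By (b) and density, every $\phi \in \rL^1(S_k \times \R)$ satisfies
$$|\langle \phi, f_k \rangle| \leq \|f\| \lim_n \|\phi P_k \cdots P_n\| \leq \|f\| \, \|\widetilde\jmath_k\phi\|.$$
Hence $\widetilde\jmath_k\phi \mapsto \langle \phi, f_k \rangle$ is a well-defined bounded functional on the increasing union of the ranges of the $\widetilde\jmath_k$. By Hahn--Banach it is given by some $F \in \rL^\infty(X)$, which proves surjectivity.

Inserting identity steps into a diagram does not change $\Har(P)$. Inserting enough of them before each step gives $|E_n| \leq n$.
\end{proof}

\subsection{Schreier graphs}

Let $a_1, \dots, a_4$ be free generators of $\F_4$. Let $\cV$ be a countable set. We consider actions of $\F_4$ on $\cV \times \R$ that commute with the translations of $\R$. For such an action, let $\Har(\cV)$ be the space of $h \in \rL^\infty(\cV \times \R)$ satisfying
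\begin{equation}\label{eq-harm}
\sum_{i=1}^4 (h \circ a_i + h \circ a_i^{-1} - 2h) = 0.
\end{equation}

We turn a diagram into such an action by replacing its vertices with tori and its edges with bundles of cycles. The cycles are so long that harmonic functions are almost constant on each torus. Their number grows so fast that the influence of the previous level is negligible.

\begin{lem}\label{lem-graph}
For every diagram with $|E_n| \leq n$, there is an action as above such that $\Har(\cV)$ is equivalent to $\Har(P)$.
\end{lem}

\begin{proof}
We begin with an estimate on the torus $(\Z/d\Z)^3$. Let $\mathcal L$ be its combinatorial Laplacian. For $h$ of mean zero, we claim that
\begin{equation}\label{eq-torus}
\|h\|_\infty \leq 2d^2\|\mathcal Lh\|_\infty.
\end{equation}
Indeed, the eigenvalues of $\mathcal L$ are $\sum_i 4\sin^2(\pi k_i/d) \geq 16|k|^2/d^2$, where $|k_i| \leq d/2$. Hence $\|e^{-d^2\mathcal L}h\|_\infty \leq \sum_{k \neq 0} e^{-16|k|^2}\|h\|_\infty \leq \frac12\|h\|_\infty$. On the other hand, $\|h - e^{-d^2\mathcal L}h\|_\infty \leq d^2\|\mathcal Lh\|_\infty$, which proves \eqref{eq-torus}.

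{\bf Construction.} Put
$$d_n = 2^{n^2}, \qquad \rho_n = 2^n d_{n+1}^2, \qquad \kappa_n = d_n^3/\rho_n = 2^{n^2 - 5n - 2}.$$
For each $s \in S_n$, take a copy $Y_s$ of $(\Z/d_n\Z)^3$. We call it a torus of level $n$. For each $e \in E_n$, take $k_e = \lfloor p(e)d_n^3/2 \rfloor$ cycles $(z_j)_{j \in \Z/2\rho_n\Z}$. In each of them, identify $z_0$ with a point of $Y_{e^-}$ and $z_{\rho_n}$ with a point of $Y_{e^+}$.

A torus of level $n$ has at most $d_n^3/2$ outgoing cycles and at most $(n - 1)d_{n-1}^3/2 \leq d_n^3/2$ incoming ones. We may therefore choose all attaching points distinct. Every torus has an outgoing cycle, because some edge leaving $s$ has weight at least $1/n$. Let $\cV$ be the resulting set.

Let $a_1, a_2, a_3$ act by the coordinate translations on each torus, fixing the other points of $\cV$ and the real coordinate. On a cycle associated with $e \in E_n$, put
$$a_4(z_j, t + c_j) = (z_{j+1}, t + c_{j+1}), \qquad \text{where } c_{\rho_n} = c(e) \text{ and } c_j = 0 \text{ otherwise}.$$
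Let $a_4$ act trivially elsewhere.

{\bf Estimates.} Let $h \in \Har(\cV)$ with $\|h\| \leq 1$. For $s \in S_n$, let $h_n(s, t)$ be the mean of $h(\,\cdot\,, t)$ over $Y_s$. All implied constants below are absolute.

By \eqref{eq-harm}, the function $j \mapsto h(z_j, t + c_j)$ is affine on both halves of a cycle. So the term $i = 4$ of \eqref{eq-harm} at $(z_0, t)$ equals
\begin{equation}\label{eq-current}
\frac{2}{\rho_n}\big( h(z_{\rho_n}, t + c(e)) - h(z_0, t) \big),
\end{equation}
and at $(z_{\rho_n}, t + c(e))$ it has the opposite value. Thus $|\mathcal Lh| \leq 4/\rho_{n-1}$ on the tori of level $n$. By \eqref{eq-torus},
\begin{equation}\label{eq-osc}
|h(y, t) - h_n(s, t)| \leq 8d_n^2/\rho_{n-1} = 2^{4-n} \qquad (y \in Y_s).
\end{equation}

Now sum \eqref{eq-harm} over $Y_s \times \{t\}$. The terms with $i \leq 3$ cancel, and the incoming cycles contribute $O(n\kappa_{n-1})$. Divide by $\kappa_n$ and use \eqref{eq-current} and \eqref{eq-osc}. We obtain
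$$\sum_{e^- = s} \frac{2k_e}{d_n^3}\big( h_{n+1}(e^+, t + c(e)) - h_n(s, t) \big) = O(2^{-n}) + O(n\kappa_{n-1}/\kappa_n).$$
We have $\kappa_{n-1}/\kappa_n = 2^{6-2n}$ and $\sum_{e^- = s} |p(e) - 2k_e/d_n^3| \leq 2n/d_n^3$. Therefore
\begin{equation}\label{eq-step}
\|h_n - P_n h_{n+1}\| = O(2^{-n}).
\end{equation}

{\bf The equivalence.} By \eqref{eq-step}, the limit $f_n = \lim_k P_n \cdots P_{k-1}h_k$ exists, and $\|f_n - h_n\| = O(2^{-n})$. This defines a unital equivariant contraction $\Theta : \Har(\cV) \to \Har(P)$, $h \mapsto (f_n)$.

Let $\cV_k$ be the finite set consisting of the tori of level at most $k$ and the cycles between them. Started over $\cV_k$, the simple random walk almost surely reaches a torus of level $k$, and it cannot leave $\cV_k$ before doing so. Hence $h|_{\cV_k \times \R}$ is an average of translates of the values of $h$ at level $k$. With \eqref{eq-osc}, this gives $\|h\| \leq \lim_k \|h_k\| = \|\Theta h\|$. So $\Theta$ is isometric.

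Let $f \in \Har(P)$ with $\|f\| \leq 1$. Using the same stopped walk, we obtain a function $h^{(k)}$ on $\cV_k \times \R$ of norm at most $1$ which equals $f_k(s, t)$ on $Y_s \times \{t\}$ for $s \in S_k$ and satisfies \eqref{eq-harm} elsewhere. For this function, \eqref{eq-osc} holds at all levels $n \leq k$, and so \eqref{eq-step} holds for $n < k$. Thus $\|h_n^{(k)} - f_n\| = O(2^{-n})$, uniformly in $k \geq n$. Extend $h^{(k)}$ by zero and let $h$ be a weak$^*$ cluster point. Then $h \in \Har(\cV)$ and $\|h_n - f_n\| \to 0$, so $\Theta h = f$.
\end{proof}

\subsection{Linear actions}

We now use the classical correspondence between harmonic functions on a Schreier graph and invariant functions on the boundary (see e.g.\ \cite{GKN12}).

\begin{proof}[Proof of Theorem \ref{thm-boundary}]
By Lemmas \ref{lem-diagram} and \ref{lem-graph}, $\rL^\infty(X)$ is equivalent to $\Har(\cV)$. The indicator of an $\F_4$-orbit in $\cV$ defines a translation invariant element of $\Har(\cV)$. Since the flow is ergodic, $\F_4$ acts transitively on $\cV$. Fix $y_0 \in \cV$, let $\Lambda$ be its stabilizer, and define the homomorphism $c : \Lambda \to \R$ by $\gamma(y_0, t) = (y_0, t + c(\gamma))$.

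Put $\widetilde h(g, t) = h(g^{-1}(y_0, t))$. This identifies $\Har(\cV)$ with the space of $\widetilde h \in \rL^\infty(\F_4 \times \R)$ that are harmonic on the Cayley tree for almost every $t$ and satisfy $\widetilde h(\gamma g, t + c(\gamma)) = \widetilde h(g, t)$ for all $\gamma \in \Lambda$. The Poisson transform is an isometric equivariant bijection from $\rL^\infty(\partial\F_4)$ onto the bounded harmonic functions on the tree. Hence $\Har(\cV)$ is equivalent to $\rL^\infty(\partial\F_4 \times \R)^\Lambda$.

The Bruhat--Tits tree of $\mathrm{PGL}_2(\Q_7)$ is $8$-regular, and $\mathrm{GL}_2(\Q_7)$ acts transitively on its oriented edges. Let $o$ be the standard vertex, with neighbors $o_1, \dots, o_8$. Send $a_i$ to a matrix that maps the edge $(o_{i+4}, o)$ to $(o, o_i)$. Then $g \mapsto go$ is a local isomorphism from the Cayley tree to the Bruhat--Tits tree, hence an isomorphism. So $\F_4$ embeds as a discrete subgroup of $\mathrm{PGL}_2(\Q_7)$, and $\partial\F_4$ is equivariantly identified with $\bP^1(\Q_7)$. The harmonic measure is $\mathrm{GL}_2(\Z_7)$-invariant, so it lies in the Lebesgue class.
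\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
(i) Take $\Lambda$ and $c$ from Theorem \ref{thm-boundary}. Let the countable group $\Lambda_1 = \Lambda \times \Q^\times \times \mathrm{SL}_2(\Z)$ act by automorphisms on $B = \Q_7^2 \times \R^2$ through
$$(\gamma, q, k)(x, y) = (q\gamma x, \chi(\gamma, q) \, ky), \qquad \chi(\gamma, q) = \big( e^{c(\gamma)} \, |\det(q\gamma)|_7^{-1} \big)^{1/2}.$$
The element $(\gamma, q, k)$ multiplies Haar measure by $e^{c(\gamma)}$. The action is faithful and linear on each factor, so it is essentially free. Put $G_0 = \widehat B \rtimes \Lambda_1$, for the dual action. Then $\widehat B \cong \Q_7^2 \times \R^2$ and $\rL(G_0) \cong \rL^\infty(B) \rtimes \Lambda_1$.

By freeness, the flow of weights of $\rL(G_0)$ is the translation flow on $\rL^\infty(B \times \R)^{\Lambda_1}$. Here $\Lambda_1$ acts by the Maharam extension, which adds $c(\gamma)$ to the last coordinate. (With the opposite sign convention, replace $c$ by $-c$ in the definition of $\chi$.) The group $\mathrm{SL}_2(\Z)$ acts ergodically on $\R^2$, so invariant functions do not depend on $y$. Since $\Q^\times$ is dense in $\Q_7^\times$, they depend on $x$ only through the line it spans. Therefore
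$$\rL^\infty(B \times \R)^{\Lambda_1} = \rL^\infty(\bP^1(\Q_7) \times \R)^\Lambda \cong \rL^\infty(X).$$
As this flow is ergodic, $\rL(G_0)$ is a factor.

The group $\Lambda \times \mathrm{SL}_2(\Z)$ is discrete in $\mathrm{PGL}_2(\Q_7) \times \mathrm{SL}_2(\R)$. The space $\bP^1(\Q_7) \times \bP^1(\R)$ is the quotient of the latter group by a closed solvable subgroup. So $\Lambda \times \mathrm{SL}_2(\Z)$ acts amenably on it, hence also on its extension $B$, and the crossed product of $\rL^\infty(B)$ by this group is injective \cite{Zi77, Zi78}. The further crossed product by the abelian group $\Q^\times$ remains injective.

(ii) Put $G = G_0 \times (\R/\ker U)$ and $\pi_{(g,t)} = U_t$. Then
$$M = \rL(G_0) \ovt \big( N \rtimes (\R/\ker U) \big).$$
By Theorem \ref{thmA}, the second algebra is a semifinite factor. Hence $M$ is a factor with the same flow of weights as $\rL(G_0)$.
\end{proof}

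\section{Fullness}

Automorphism groups carry the $u$-topology, in which convergence means strong convergence of the canonical implementations. By \cite[Theorem 3.1]{Co74}, $M$ is a full factor if and only if every sequence of unitaries $x_n \in M$ with $\Ad(x_n) \to \id$ is trivial. In that case, $t_n \to 0$ for $\tau(M)$ means that $\Ad(x_n^*) \circ \sigma^M_{t_n} \to \id$ for some unitaries $x_n \in M$.

\begin{prop}\label{prop-adm}
Let $t_n \in \R$ and let $x_n \in M$ be unitaries. Then $\Ad(x_n^*) \circ \sigma^M_{t_n} \to \id$ if and only if there is a $(t_n)$-admissible sequence $(w_n)$ with $x_n - w_n \to 0$ strongly.
\end{prop}

\begin{proof}
If $w_n$ are unitaries with $x_n - w_n \to 0$ strongly, then $w_n^* x_n \to 1$ strongly, so $\Ad(w_n^* x_n) \to \id$. The convergence in the statement is therefore unaffected when $x_n$ is replaced by $w_n$.

Assume that $\Ad(x_n^*) \circ \sigma^M_{t_n} \to \id$. For $a \in N$,
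$$\sigma^\varphi_{t_n}(a)x_n - x_n a = x_n\big( x_n^*\sigma^\varphi_{t_n}(a)x_n - a \big) \to 0 \text{ strongly}.$$
So $x_n - \rE(x_n) \to 0$ strongly, by Theorem \ref{thm-key}. Fix a faithful normal state $\psi = \psi \circ \rE$. By the Russo--Dye theorem,
$$\sup_{w \in \mathcal U(\rL(G))} \Re\psi(x_n^* w) \geq \psi(x_n^*\rE(x_n)) = \|\rE(x_n)\|_\psi^2 \to 1.$$
Hence there are unitaries $w_n \in \rL(G)$ with $x_n - w_n \to 0$ strongly.

It remains to show that unitaries $w_n \in \rL(G)$ form a $(t_n)$-admissible sequence exactly when $\Ad(w_n^*) \circ \sigma^M_{t_n} \to \id$. Let $V_n = w_n^* J_G w_n^* J_G \delta^{\ri t_n}$ be the canonical implementation of $\Ad(w_n^*) \circ \sigma^G_{t_n}$ on $\rL^2(G)$. The canonical implementation of $\Ad(w_n^*) \circ \sigma^M_{t_n}$ is $Z_n(1 \otimes V_n)$, where
$$Z_n = \Delta_{\cF(\pi)}(w_n)^* \, (\cF(U_{t_n}) \otimes w_n).$$
Since $Z_n$ is the identity on $\Omega \otimes \rL^2(G)$, this implementation tends to $1$ if and only if $V_n \to 1$ and $Z_n \to 1$. The latter means that
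$$R_{k,n} = \Delta_{\pi^{\otimes k}}(w_n) - U_{t_n}^{\otimes k} \otimes w_n \to 0 \text{ strongly for every } k \geq 1.$$
We have $R_{k+1,n} = (\id \otimes \Delta_\pi)(R_{k,n}) + U_{t_n}^{\otimes k} \otimes R_{1,n}$, and $\id \otimes \Delta_\pi$ is a normal homomorphism. So the case $k = 1$ implies all the others.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
Items (i) and (ii) follow at once from Proposition \ref{prop-adm}.

(iii) By the open mapping theorem, $\pi$ is a homeomorphism onto its image. We first show, as in \cite{MV22}, that unitaries $y_n \in \rL(G)$ with $\Delta_\pi(y_n) - 1 \otimes y_n \to 0$ strongly form a trivial sequence. In particular, $M$ is full.

We have $[\Pi_\pi, 1 \otimes y_n] \to 0$ strongly. So $[F, y_n] \to 0$ strongly for every $F$ in the unital ${\rm C}^*$-algebra generated by the real coefficients of $\pi$. This algebra is translation invariant, separates points and contains a nonzero compactly supported function. By Stone--Weierstrass, it contains ${\rm C}_0(G)$. As $y_n$ commutes with right translations, $[K, y_n] \to 0$ strongly for every compact operator $K$ on $\rL^2(G)$. Taking $K$ of rank one shows that $(y_n)$ is trivial.

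Next, suppose that $v_n = \pi_{g_n}^{-1}U_{t_n} \to 1$. Since $\pi(g_n^{-1}hg_n) = v_n\pi_h v_n^{-1}$, conjugation by $g_n^{\pm 1}$ tends to the identity uniformly on compact subsets of $G$. Hence $\Ad(\lambda_{g_n}) \to \id$ in $\Aut(\rL(G))$. If also $\delta^{\ri t_n} \to 1$ pointwise, then $\sigma^G_{t_n} \to \id$, and $(\lambda_{g_n})$ is $(t_n)$-admissible.

Conversely, let $(w_n)$ be $(t_n)$-admissible. Then $\Pi_\pi(1 \otimes w_n) - (U_{t_n} \otimes w_n)\Pi_\pi \to 0$ strongly. Given $\xi_1, \dots, \xi_k \in H$ and $\varepsilon > 0$, evaluate this at $\xi_i \otimes f$, where $f$ is a unit vector supported close enough to the identity of $G$. We get
$$\limsup_n \int_G \sum_i \|\pi_g\xi_i - U_{t_n}\xi_i\|^2 \, |(w_n f)(g)|^2 \, dg \leq \varepsilon.$$
A diagonal argument provides $g_n \in G$ with $\pi_{g_n}^{-1}U_{t_n} \to 1$. The unitaries $y_n = \lambda_{g_n}^* w_n$ then satisfy $\Delta_\pi(y_n) - 1 \otimes y_n \to 0$ strongly, so they form a trivial sequence. Thus $\Ad(w_n) \to \id$, and admissibility gives $\sigma^G_{t_n} \to \id$. This means that $\delta^{\ri t_n} \to 1$ pointwise.
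\end{proof}

\begin{proof}[Proof of the Application]
By the Fourier transform,
$$\rL(G) = \rL^\infty\Big(\prod_p \Z/p\Z\Big) \rtimes \prod_p (\Z/p\Z)^\times.$$
By Borel--Cantelli, almost every point has only finitely many zero coordinates. Such points form countably many orbits, each of positive measure and with finite stabilizer. So $\rL(G)$ is a direct sum of type I factors.

Let $\pi$ be faithful and let $(w_n)$ be $0$-admissible. In each summand, $w_n$ is asymptotically scalar. Every subsequence therefore has a further subsequence converging strongly to a central unitary $w$. We have $\Delta_\pi(w) = 1 \otimes w$, so $w$ is scalar by Lemma \ref{lem-support}. Hence $(w_n)$ is trivial, and $M$ is full by Theorem \ref{thmC}.

Finally, $G$ embeds continuously as a proper dense subgroup of the compact group $\prod_p (\Z/p\Z \rtimes (\Z/p\Z)^\times)$. The real regular representation of this compact group restricts to a faithful representation of $G$ whose image is relatively compact and not closed.
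\end{proof}

\begin{thebibliography}{GKN12}

\bibitem[AEG94]{AEG94} S. Adams, G.A. Elliott, T. Giordano, {\it Amenable actions of groups.} Trans. Amer. Math. Soc. {\bf 344} (1994).

\bibitem[Ba72]{Ba72} L. Baggett, {\it A separable group having a discrete dual space is compact.} J. Funct. Anal. {\bf 10} (1972).

\bibitem[Bl77]{Bl77} B. Blackadar, {\it The regular representation of restricted direct product groups.} J. Funct. Anal. {\bf 25} (1977).

\bibitem[Co74]{Co74} A. Connes, {\it Almost periodic states and factors of type ${\rm III}_1$.} J. Funct. Anal. {\bf 16} (1974).

\bibitem[Co76]{Co76} A. Connes, {\it Classification of injective factors.} Ann. of Math. {\bf 104} (1976).

\bibitem[CT77]{CT77} A. Connes, M. Takesaki, {\it The flow of weights on factors of type ${\rm III}$.} T\^ohoku Math. J. {\bf 29} (1977).

\bibitem[CW89]{CW89} A. Connes, E.J. Woods, {\it Hyperfinite von Neumann algebras and Poisson boundaries of time dependent random walks.} Pacific J. Math. {\bf 137} (1989).

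\bibitem[Da10]{Da10} Y. Dabrowski, {\it A note about proving non-$\Gamma$ under a finite non-microstates free Fisher information assumption.} J. Funct. Anal. {\bf 258} (2010).

\bibitem[Ey64]{Ey64} P. Eymard, {\it L'alg\`ebre de Fourier d'un groupe localement compact.} Bull. Soc. Math. France {\bf 92} (1964).

\bibitem[GKN12]{GKN12} R. Grigorchuk, V. Kaimanovich, T. Nagnibeda, {\it Ergodic properties of boundary actions and the Nielsen--Schreier theory.} Adv. Math. {\bf 230} (2012).

\bibitem[Ha78]{Ha78} U. Haagerup, {\it On the dual weights for crossed products of von Neumann algebras I.} Math. Scand. {\bf 43} (1978).

\bibitem[Ha87]{Ha87} U. Haagerup, {\it Connes' bicentralizer problem and uniqueness of the injective factor of type ${\rm III}_1$.} Acta Math. {\bf 158} (1987).

\bibitem[HM26]{HM26} C. Houdayer, A. Marrakchi, {\it The classification of flows on ${\rm II}_1$ factors and Connes' bicentralizer problem.} arXiv:2609.11462.

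\bibitem[HT18]{HT18} C. Houdayer, B. Trom, {\it Structure of extensions of free Araki--Woods factors.} arXiv:1812.08478.

\bibitem[Kr76]{Kr76} W. Krieger, {\it On ergodic flows and the isomorphism of factors.} Math. Ann. {\bf 223} (1976).

\bibitem[Ma18]{Ma18} A. Marrakchi, {\it Fullness of crossed products of factors by discrete groups.} arXiv:1811.08274.

\bibitem[MV22]{MV22} A. Marrakchi, S. Vaes, {\it Spectral gap and strict outerness for actions of locally compact groups on full factors.} arXiv:2201.01055.

\bibitem[Po83]{Po83} S. Popa, {\it Maximal injective subalgebras in factors associated with free groups.} Adv. Math. {\bf 50} (1983).

\bibitem[Sh97]{Sh97} D. Shlyakhtenko, {\it Free quasi-free states.} Pacific J. Math. {\bf 177} (1997).

\bibitem[Su78]{Su78} C.E. Sutherland, {\it Type analysis of the regular representation of a nonunimodular group.} Pacific J. Math. {\bf 79} (1978).

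\bibitem[TT72]{TT72} M. Takesaki, N. Tatsuuma, {\it Duality and subgroups, II.} J. Funct. Anal. {\bf 11} (1972).

\bibitem[Zi77]{Zi77} R.J. Zimmer, {\it Hyperfinite factors and amenable ergodic actions.} Invent. Math. {\bf 41} (1977).

\bibitem[Zi78]{Zi78} R.J. Zimmer, {\it Amenable ergodic group actions and an application to Poisson boundaries of random walks.} J. Funct. Anal. {\bf 27} (1978).

\end{thebibliography}

\end{document}
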